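\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dg}{\mathrm{diag}}

\begin{document}
\title{The optimal asymptotic spectral radius for partially captive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a real analytic expanding map of the circle, not smoothly conjugate to a linear one, and let $J=\log E'$. We study the operators $\mc L_\xi u=e^{i\xi\tau}u\circ E$ attached to the skew-product $(x,y)\mapsto(E(x),y+\tau(x))$. For every partially captive $C^1$ function $\tau$, we prove that their Ruelle spectrum is asymptotically contained, as $\xi\to\infty$, in the disc of radius
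\[\rho_1=e^{\Pr(-\sigma J)},\qquad\text{where}\quad\Pr(-\sigma J)=(\sigma-2)J_{\min}.\]
This radius is strictly smaller than the semiclassical bound $e^{-J_{\min}/2}$. It is optimal, since it is attained for a residual set of $C^1$ functions $\tau$. It is strictly larger than the value $e^{\Pr(-2J)/2}$ predicted by the diagonal approximation. For each finite $k$, we give a map $E$ for which that prediction fails on a residual subset of $C^k$. The two main theorems allow an arbitrary potential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines how far the Ruelle spectrum of a partially captive skew-product can extend at high frequency. Its starting point is a theorem of Gossart \cite{Gos}: for a Gaussian random roof function $\tau$, the flat traces of $\mc L_\xi^n$ are asymptotically Gaussian up to a fraction of the Ehrenfest time. His paper closes with two questions. What remains true for a \emph{fixed} function $\tau$, and what can be learnt about the resonances?

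The variance of these traces is that of a sum of independent phases, namely $e^{n\Pr(-2J)+o(n)}$. If this diagonal approximation held for all times, the spectral radius would tend to $e^{\Pr(-2J)/2}$. Faure and Weich \cite{FW}, working with open maps, conjectured that this is the generic value. Similar predictions were made by Dolgopyat and Pollicott \cite{DP} for geodesic flows (see also \cite{Moy}), and by Jakobson and Naud \cite{JN} for convex co-compact surfaces.

Two kinds of upper bounds are classical for a fixed $\tau$. Dolgopyat's method \cite{Dol} improves on the pressure bound by an amount which is not explicit. Tsujii \cite{Ts08} and Faure \cite{Fau} obtained explicit bounds which involve only the slowest expansion. Faure's hypothesis, partial captivity, was proved to be generic by Nakano, Tsujii and Wittsten \cite{NTW}. Refinements are due to Arnoldi, Faure and Weich \cite{AFW} and to Faure and Weich \cite{FW} for open maps, and to Tsujii \cite{Ts18} for generic suspensions of linear maps. Naud \cite{Nau} proved lower bounds for extensions of Anosov maps. To our knowledge the best constant under partial captivity had not been identified. We find it here, and it is neither the semiclassical one nor the conjectured one.

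The upper bound rests on a large sieve inequality for Gibbs measures. It belongs to the family of fractal uncertainty principles \cite{DZ,BD}, in which Cohen and Dyatlov \cite{CD} recently used nonlinearity to obtain explicit exponents. Several ideas in our proof come from elsewhere. Submultiplicativity across scales appears in \cite{DJ17}, and Appendix \ref{appB} is a form of Dolgopyat's argument close to \cite{DJ18}. The strategy of finding a contradiction among the scales of an almost extremal configuration follows Hochman \cite{Hoc} and Shmerkin \cite{Shm}. Limit geometries go back to Sullivan \cite{Sul}, and Lemma \ref{interp} is a variant of the Araki--Lieb--Thirring inequality \cite{Ara}.

\subsection{Expanding map}
Let $E$ be a real analytic map of $\T=\R/\mathbb Z$ of degree $l$, with $E'>1$ and $E(0)=0$. Put $J=\log E'$. We assume throughout that $E$ is \emph{nonlinear}, meaning that $J$ is not cohomologous to a constant.

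Let $\phi_0,\dots,\phi_{l-1}:[0,1]\to[0,1]$ be the inverse branches. For a word $w=a_1\cdots a_n$ and a function $g$ on $\T$, write $|w|=n$ and
\[\phi_w=\phi_{a_1}\circ\dots\circ\phi_{a_n},\quad I_w=\phi_w([0,1]),\quad x_w=\phi_w(0),\quad g_w=\sum_{j<n}g\circ E^j\circ\phi_w .\]

\subsection{Transfer operator and spectrum}
Fix a real potential $V\in C^1(\T)$. For a real function $\tau\in C^1(\T)$ and $\xi\in\R$, let
\[\mc M_{\xi,\tau}f(x)=\sum_{E(y)=x}e^{V(y)+i\xi\tau(y)}f(y),\qquad f\in C^1(\T).\]
The essential spectral radius of this operator is at most $e^{\Pr(V-J)}$, where $\Pr$ is the topological pressure \cite{GL}. When $V=-J$, it is the transpose of $\mc L_\xi$, and its eigenvalues outside that radius are the Ruelle resonances of \cite{Gos}. We denote its spectral radius by $r(\xi,\tau)$ and set
\[r_\infty(\tau)=\limsup_{\xi\to\infty}r(\xi,\tau).\]

\subsection{Partial captivity}
\begin{defi}[\cite{Fau,NTW}]
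The function $\tau$ is \emph{partially captive} if, for every $K>0$,
\[\mc N_K(n):=\sup_{x\in[0,1],\,\eta\in\R}\#\{w:\ |w|=n,\ |\tau_w'(x)-\eta|\le K\phi_w'(x)\}=e^{o(n)} .\]
\end{defi}
It is enough to check this for one $K>\sup|\tau'|/(\inf E'-1)$, since larger values reduce to that one by deleting a bounded number of initial letters. By \cite{NTW}, the property is generic in $C^k(\T)$ for every $k\ge2$.

\subsection{Result}
For $t\in\R$ define
\[s_+(t)=\max_m\frac{h(m)+\int V\,dm-t}{\int J\,dm},\qquad s_-(t)=\max_m\frac{\int V\,dm-t}{\int J\,dm},\]
where $m$ runs over the invariant probability measures and $h(m)$ is the entropy. Thus $\Pr(V-s_+(t)J)=t$. Both functions are decreasing homeomorphisms of $\R$. For an integer $k\ge1$, define $\rho_k$ by
\begin{equation}\label{rhok}
\frac1k\,s_+(\log\rho_k)+s_-(\log\rho_k)=0 .
\end{equation}

\begin{theorem}\label{upper}
Let $\tau_0\in C^1(\T)$ be partially captive and let $\rho>\rho_1$. There are constants $C,\xi_0$ such that, for all $\tau$ in a $C^1$ neighbourhood of $\tau_0$,
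\[\|\mc M_{\xi,\tau}^n\|_{C^1\to C^1}\le C|\xi|^C\rho^n\qquad(|\xi|\ge\xi_0,\ n\ge0).\]
In particular $r_\infty(\tau_0)\le\rho_1$.
\end{theorem}

\begin{theorem}\label{lower}
For every integer $k\ge1$, the inequality $r_\infty(\tau)\ge\rho_k$ holds on a residual subset of $C^k(\T)$. On a residual subset of $C^1(\T)$,
\[r_\infty(\tau)=\rho_1 .\]
\end{theorem}

The conjectured value and the semiclassical bound are respectively
\[\rho_\dg=e^{\frac12\Pr(2V)},\qquad\rho_{\rm sc}=\exp\max_m\int(V+J/2)\,dm .\]
Lemma \ref{pressure} shows that $\rho_1<e^{\Pr(V)}$, and that
\begin{equation}\label{strict}
\rho_\dg<\rho_1<\rho_{\rm sc}
\end{equation}
unless $V+J/2$ is cohomologous to a constant, in which case the three numbers coincide. For $V=-J$, (\ref{strict}) therefore always holds. In that case, with $J_{\min}=\min_m\int J\,dm$, we have $s_-(t)=-1-t/J_{\min}$ for $t<0$, which gives the formula of the abstract.

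\begin{corollary}\label{fails}
Let $V=-J$. For every nonlinear $E$, we have $r_\infty(\tau)>\rho_\dg$ on a residual subset of $C^1(\T)$. For every finite $k$, the same holds on a residual subset of $C^k(\T)$ when
\begin{equation}\label{example}
E(x)=lx-\frac{l-2}{2\pi}\sin2\pi x
\end{equation}
and $l$ is large enough.
\end{corollary}

\begin{remark}
Let $\tau$ be partially captive, $V=-J$ and $\rho>\rho_1$. Let $F$ be the skew-product on $\T\times\R/2\pi\mathbb Z$, and let $u,v$ be smooth. Then $\int(u\circ F^n)\,v$ is a finite sum of exponential polynomials in $n$, plus $O(\rho^n)$. To see this, expand in Fourier series in the fibre. Use Theorem \ref{upper} for large $|\xi|$, and quasi-compactness for the finitely many other frequencies.
\end{remark}

\subsection{Sketch of proof}
\begin{enumerate}
\item We cut orbits into pieces along which the expansion is a large constant $R$. On intervals of length $R/\xi$ the phases are almost linear. One piece then acts as a Fourier matrix between a Gibbs measure and the distribution of the slopes $\tau_w'$. The Gibbs measure has Frostman exponent $s=s_+-s_-$, and by partial captivity the slopes are essentially as well spread.
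\item The large sieve inequality (Theorem \ref{sieve}) bounds the norm of this matrix by $R^{-s/2+\varepsilon}$. After normalization this gives $R^{(s_++s_-)/2+\varepsilon}$, which explains (\ref{rhok}) for $k=1$.
\item To prove the inequality, we factor the matrix into two matrices which handle complementary ranges of scales. The Schatten norm of the product is bounded by a sum over quadruples of indices. Each term carries a phase which couples the two ranges.
\item Because $E$ is nonlinear, a change in the coarser digits of the base point moves this phase while leaving both factors almost unchanged. If the exponent were worse than $s/2$, all the measures involved would be spread out, and averaging over these digits would improve the exponent. This is a contradiction.
\item For the lower bound we use orbits which alternate between two phases. The first is a fixed word of expansion about $\xi$, of weight $\xi^{s_-}$. The second is an arbitrary word of expansion about $\xi^{1/k}$, and these words have total weight $\xi^{s_+/k}$. A perturbation which is small in $C^k$ aligns the phases of all these orbits. The maximum principle disposes of the other orbits.
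\end{enumerate}

\section{An example}
We deduce Corollary \ref{fails} from Theorem \ref{lower}. The first assertion follows from (\ref{strict}). For the map (\ref{example}),
\[E'(y)=2+2(l-2)\sin^2\pi y .\]
The fixed point $0$ has multiplier $2$, so $J_{\min}=\log2$ and $E$ is nonlinear for $l\ge3$.

On $[-\frac12,\frac12]$ we have $E'(y)\asymp1+ly^2$ and $|E(y)|\asymp|y|+l|y|^3$, uniformly in $l$. The preimages of $x\in[-\frac12,\frac12)$ solve $E(y_j)=x+j$ for distinct integers $|j|\le l$. For $j\ne0$ this forces $|y_j|\ge c(|j|/l)^{1/3}$, hence $E'(y_j)\ge cl^{1/3}|j|^{2/3}$. Therefore $\sum_jE'(y_j)^{-2}\le\frac14+Cl^{-2/3}$. Together with the contribution of the fixed point, this gives
\[t:=\log\rho_\dg=-\log2+O(l^{-2/3}),\qquad s_-(t)=O(l^{-2/3}).\]
The absolutely continuous invariant measure satisfies $h(m)=\int J\,dm\le\log l$, so $s_+(t)\ge-t/\log l$. Hence $s_+(t)/k+s_-(t)>0$ for large $l$, which means $\rho_k>\rho_\dg$.\qed

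\section{A large sieve inequality}\label{secsieve}

\subsection{Gibbs measures and limit geometries}
By bounded distortion, $\phi_w'\asymp|I_w|$ and $|I_{wz}|\asymp|I_w||I_z|$. There is $c_*>0$ such that $|I_{wa}|,|I_{aw}|\ge c_*|I_w|$ for every letter $a$. In particular, cylinders of comparable lengths have bounded overlap.

Let $g\in C^1(\T)$ satisfy $\Pr(g)=0$, and let $\mu$ be its conformal measure \cite{Bow}. This is the atomless probability measure such that $\int_{I_w}f\,d\mu=\int(f\circ\phi_w)e^{g_w}d\mu$. It satisfies $e^{g_w}\asymp\mu(I_w)$ and $\mu(I_{wz})\asymp\mu(I_w)\mu(I_z)$. We assume that, for some $s\in(0,1]$,
\begin{equation}\label{frostman}
\mu(I_w)\le C|I_w|^s\quad\text{for all }w .
\end{equation}

The functions $\Theta_w=\phi_w''/\phi_w'=-J_w'$ satisfy
\begin{equation}\label{cocycle}
\Theta_{wz}=\Theta_z+\phi_z'\cdot\Theta_w\circ\phi_z .
\end{equation}
So $\Theta_{\mathbf w}$ is defined for left-infinite words $\mathbf w$, as a limit along suffixes. Let $\psi_{\mathbf w}$ solve $\psi''/\psi'=\Theta_{\mathbf w}$ with $\psi(0)=0$ and $\psi(1)=1$. Then $\psi_{\mathbf w}\circ\phi_z-\psi_{\mathbf w}(x_z)$ is a multiple of $\psi_{\mathbf wz}$, and $(\phi_z-x_z)/|I_z|=\psi_{\mathbf wz}+O(|I_z|)$. We equip
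\[\mc S=\{c\,\psi_{\mathbf w}:\ c_*\le c\le1,\ \mathbf w\text{ left-infinite}\}\]
with the distance $d$ given by the $C^2([0,1])$ norm. The nonlinearity of $E$ enters only through the next lemma, proved in Appendix \ref{appA}.

\begin{lemma}\label{geom}
There are $C>0$ and $\kappa\in(0,1)$ such that the following holds for $0<\delta\le1$.
\begin{enumerate}
\item[(a)] $\mc S$ is covered by $C\delta^{-2}$ sets of diameter at most $\delta$.
\item[(b)] If $\mathbf w\neq\tilde{\mathbf w}$ have longest common suffix $z$, then $|I_z|\le Cd(c\psi_{\mathbf w},\tilde c\psi_{\tilde{\mathbf w}})^\kappa$ for all $c,\tilde c\in[c_*,1]$.
\item[(c)] If $\Psi\ne\tilde\Psi$ are in $\mc S$ and $y\in\R$, the set $\{|\Psi-\tilde\Psi-y|\le\delta\,d(\Psi,\tilde\Psi)\}$ is covered by $C$ intervals of length $C\delta^\kappa$.
\end{enumerate}
\end{lemma}

Fix an integer $M\ge2$. An \emph{$s$-regular weight of depth $n$} is a function $\nu\ge0$ on the $M$-adic subintervals of $[0,M^n)$ of length at least $1$. We require that $\nu([0,M^n))=1$, and that the children $I'$ of each interval $I$ satisfy
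\[\sum_{I'}\nu(I')\le\nu(I),\qquad\nu(I')\le M^{-s}\nu(I).\]
For an integer $0\le\eta<M^n$, write $\nu(\eta)=\nu([\eta,\eta+1))$. For $\Psi\in\mc S$, define $T=T[\nu,\Psi]:L^2(\mu)\to\ell^2$ by
\[Tf(\eta)=\nu(\eta)^{1/2}\int e^{i\eta\Psi}f\,d\mu .\]

\begin{theorem}\label{sieve}
For every $\varepsilon>0$ there is $C$ such that
\[\|T[\nu,\Psi]\|^2\le CM^{-(s-\varepsilon)n}\]
for all $n$, all $s$-regular weights $\nu$ of depth $n$, and all $\Psi\in\mc S$.
\end{theorem}

Let $N(n)\le1$ be the supremum of $\|T\|$ at depth $n$, and define $\beta$ by $\limsup\frac1n\log_MN(n)=-\beta$. For the rest of this section we assume that
\[\Delta:=s/2-\beta>0,\]
and we derive a contradiction. The notation $a\lessapprox b$ means $a\le M^{o(n)}b$, where $n$ is the total depth, uniformly in the weights, maps and sets involved. We write $\|\cdot\|_q$ for the Schatten norms.

\subsection{Splitting the scales}
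Suppose that a kernel $K(\eta,x)$ is multiplied by $e^{ia(\eta)b(x)}$. Expanding the exponential shows that
\begin{equation}\label{mult}
\|Ke^{iab}\|_q\le e^{\sup|a|\sup|b|}\|K\|_q,\qquad1\le q\le\infty .
\end{equation}
We write $K\sim K'$ if all the Schatten norms of $K$ and $K'$ are comparable, and remain so after corresponding restrictions of rows and columns.

Let $n=n_1+n_2$, and write $\eta=M^{n_2}\lambda+\eta'$ with $0\le\eta'<M^{n_2}$. Then $\nu(\eta)=\nu^1(\lambda)\nu^\lambda(\eta')$, where $\nu^1$ and $\nu^\lambda$ are $s$-regular of depths $n_1$ and $n_2$. Let $\mc U=\mc U(\Psi,n_2)$ be the set of words $u$, minimal for the prefix order, such that $|\Psi(I_u)|\le M^{-n_2}$. The cylinders $I_u$ partition $[0,1]$, we have $|I_u|\asymp M^{-n_2}$, and
\[\Psi_u:=M^{n_2}(\Psi\circ\phi_u-\Psi(x_u))\in\mc S .\]
Define $A_u$ on $L^2(I_u,\mu)$ and $B_\lambda$ on $\ell^2(\mc U)$ by
\begin{align*}
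A_uf(\lambda)&=\Big(\frac{\nu^1(\lambda)}{\mu(I_u)}\Big)^{1/2}\int_{I_u}e^{iM^{n_2}\lambda\Psi}f\,d\mu,\\
B_\lambda f(\eta')&=\nu^\lambda(\eta')^{1/2}\sum_{u\in\mc U}\mu(I_u)^{1/2}e^{i\eta'\Psi(x_u)}f(u).
\end{align*}
The operator $A=\bigoplus_uA_u$ takes its values in the space of functions of $(\lambda,u)$, on which $B=\bigoplus_\lambda B_\lambda$ acts.

\begin{lemma}\label{split}
With constants independent of $n_1$ and $n_2$,
\[T\sim BA,\qquad A_u\sim T[\nu^1,\Psi_u],\qquad B_\lambda\sim T[\nu^\lambda,\Psi].\]
\end{lemma}
\begin{proof}
For $x\in I_u$, the kernels of $T$ and $BA$ differ by the factor $e^{i\eta'(\Psi(x)-\Psi(x_u))}$, to which (\ref{mult}) applies. The same factor compares $B_\lambda$ with $T[\nu^\lambda,\Psi]$, once $\ell^2(\mc U)$ is identified with the step functions in $L^2(\mu)$. For $A_u$, change variables by $\phi_u$, use $e^{g_u}\asymp\mu(I_u)$, and remove a unimodular factor from each row.
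\end{proof}

\subsection{Restriction to small sets}
The assumption $\Delta>0$ implies that $T$ becomes smaller when it is restricted to a set which is small on some range of scales.

\begin{lemma}\label{columns}
Let $T=T[\nu,\Psi]$ have depth $n$, and let $0\le j\le n$. We have
\[\|T\one_Y\|^2\lessapprox q\,M^{-2\beta n-2\Delta j}\]
in each of the following cases.
\begin{enumerate}
\item[(a)] $Y$ is a union of $q$ intervals of length $O(M^{-j})$.
\item[(b)] $Y=\bigcup_{u\in\mc U'}I_u$, where $\mc U'\subset\mc U(\Psi,n)$ and $\{\Psi_u:u\in\mc U'\}$ is covered by $q$ sets of diameter at most $M^{-j/\kappa}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Split with $n_2=j$. The set $Y$ meets $O(q)$ cylinders of $\mc U$. By (\ref{frostman}), the restriction of $B_\lambda$ to these has squared Hilbert--Schmidt norm $O(qM^{-js})$. Moreover $\|A\|\le CN(n-j)$.

(b) Split with $n_2=n-j$. Each $u\in\mc U'$ has the form $u'z$, with $u'\in\mc U(\Psi,n-j)$ and $|I_z|\asymp M^{-j}$. If $\Psi$ is a multiple of $\psi_{\mathbf w}$, then $\Psi_u$ is a multiple of $\psi_{\mathbf wu}$. By Lemma \ref{geom}(b), the words $\mathbf wu$ coming from one of the $q$ sets share a suffix whose cylinder has length $O(M^{-j})$. So $z$ takes $O(q)$ values in all. It follows that
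\[\|A_{u'}\one_Y\|_2^2\le\mu(Y\cap I_{u'})/\mu(I_{u'})\le CqM^{-js}.\]
Moreover $\|B\|\le CN(n-j)$.
\end{proof}

Now let $L=M^{n_0}$ and $R=L^k$. For $0\le i<k$, a \emph{node of level $i$} is an $L$-adic interval of length $L^{i+1}$. Its children are its $L$-adic subintervals of length $L^i$. A set $S\subset\{0,\dots,R-1\}$ has \emph{type} $\mc J\subset\{0,\dots,k-1\}$ if every node of level $i$ which meets $S$ has
\begin{itemize}
\item at least three children meeting $S$, when $i\in\mc J$;
\item at most two children meeting $S$, when $i\notin\mc J$.
\end{itemize}
Every set is a disjoint union of at most $2^k$ sets having a type. Indeed, sort the nodes of level $0$ into the two classes, then sort the nodes of level $1$ within each of the two resulting sets, and so on. We call $S$ \emph{$f$-thin} if it is a union of at most $2^k$ sets having types of cardinality at most $(1-f)k$.

\begin{lemma}\label{rows}
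Given $f>0$, if $n_0$ is large enough, then $\|\one_ST\|^2\le R^{-2\beta-f\Delta}$ for every $f$-thin set $S$ and every $T$ of depth $kn_0$.
\end{lemma}
\begin{proof}
Let $S'$ have type $\mc J$. Apply Lemma \ref{split} $k$ times with $n_1=n_0$. A level in $\mc J$ contributes a factor $CN(n_0)\le CL^{-\beta+\varepsilon}$, where $\varepsilon\to0$ as $n_0\to\infty$. At any other level only two rows are kept, and the Hilbert--Schmidt norm gives a factor $CL^{-s/2}$. Hence $\|\one_ST\|\le(2CL^\varepsilon)^kR^{-\beta-f\Delta}$. Take $n_0$ so large that $2CL^\varepsilon\le L^{f\Delta/2}$.
\end{proof}

Thin sets appear because they carry the large Fourier coefficients. The next lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{spectrum}
Let $0<\theta<1$, and let $L$ be large enough in terms of $\theta$. There is $c>0$ such that the following holds for large $k$. Let $H\subset[-1,1]$ be $R^{-1}$-separated with $|H|\ge R^\theta$. Let $\alpha$ be a measure on $\{0,\dots,R-1\}$ of total mass $\|\alpha\|$, and let $\lambda_0\in\R$. Then
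\[\sum_\lambda\alpha(\lambda)\Big|\frac1{|H|}\sum_{h\in H}e^{i(\lambda-\lambda_0)h}\Big|\le R^{-c}\|\alpha\|+\max_{S\ (\theta/50)\text{-thin}}\alpha(S).\]
\end{lemma}

We now fix the constants, in this order. Put $\theta=\kappa\Delta/4$ and $f=\theta/50$. Choose $n_0$ so that Lemmas \ref{rows} and \ref{spectrum} apply. Finally, choose an integer $p\ge10/(f\Delta)$.

\subsection{Schatten norms}
Let $G(n)$ be the supremum of $|X|^{-2}\|\one_XT\|_{2p}^{2p}$ over all $T$ of depth $n$ and all nonempty sets $X$ of rows. Since $\one_XT$ has rank at most $|X|\le M^n$,
\[M^{-2n}N(n)^{2p}\le G(n)\le N(n)^{2p}.\]
Define $\gamma$ and $\Gamma$ by
\begin{equation}\label{gamma}
\limsup_{n\to\infty}\frac1n\log_MG(n)=-2p\gamma,\qquad\Gamma(n)=M^{-2p\gamma n}.
\end{equation}
Then $\beta\le\gamma\le\beta+1/p$. We shall prove that $G(n)\lessapprox M^{-cn}\Gamma(n)$ for some $c>0$, which contradicts (\ref{gamma}).

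Given a splitting and a set $X$ of rows, let $X^1$ be the set of values of $\lambda$ on $X$, and let $X^\lambda$ be the fibre over $\lambda$. We call $X$ \emph{balanced} if $|X^\lambda|\le2|X|/|X^1|$ for all $\lambda$. Every $X$ is a disjoint union of $O(n)$ balanced sets, so it suffices to treat these. From now on, $A_u$ and $B_\lambda$ denote the operators with rows restricted to $X^1$ and $X^\lambda$, so that $\one_XT\sim BA$. Put $P_u=A_uA_u^*$ and $Q_\lambda=B_\lambda^*B_\lambda$, and let $P$ and $Q$ be their direct sums. By Lemma \ref{split},
\begin{equation}\label{defb}
\Tr Q_\lambda^p\lessapprox b:=\Gamma(n_2)\big(|X|/|X^1|\big)^2 .
\end{equation}
For a set $\mc U'\subset\mc U$, writing $Q^{p/2}=Q^{1/2}Q^{(p-1)/2}$ gives
\begin{equation}\label{colmass}
\sum_{u'\in\mc U'}|Q_\lambda^{p/2}(u',u)|^2\le\|B_\lambda\one_{\mc U'}\|^2\,Q_\lambda^{p-1}(u,u).
\end{equation}
H\"older's inequality, together with $|\mc U|\le CM^{n_2}$ and $b\ge\Gamma(n_2)$, gives
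\begin{equation}\label{holder}
\Tr Q_\lambda^{p-1}\lessapprox M^{n_2/p}\,b^{1-1/p}\le M^{(2\beta+3/p)n_2}\,b .
\end{equation}

\begin{lemma}\label{interp}
If $Z$ is the multiplication by a function $Z(\lambda,u)$ with $|Z|\le1$, then
\begin{align}
\|BZA\|_{2p}^{2p}&\le\sum_{\lambda,u}|Z(\lambda,u)|^2P_u^p(\lambda,\lambda)\,Q_\lambda^p(u,u),\label{two}\\
\|BZA\|_{2p}^{2p}&\le\Tr\big[(Q^{p/2}ZP^{p/2}Z^*)^2\big].\label{four}
\end{align}
These inequalities remain true if the rows of each $A_u$ are restricted further.
\end{lemma}
\begin{proof}
By polar decomposition, $\|BZA\|_{2p}=\|Q^{1/2}ZP^{1/2}\|_{2p}$. For $q\in\{2,4\}$, consider $z\mapsto Q^{pz/q}ZP^{pz/q}$. On $\operatorname{Re}z=0$ its operator norm is at most $1$. On $\operatorname{Re}z=1$ its $q$-norm is $\|Q^{p/q}ZP^{p/q}\|_q$. Complex interpolation of Schatten classes \cite[Chapter 2]{Sim}, at $z=q/2p$, gives
\[\|BZA\|_{2p}^{2p}\le\|Q^{p/q}ZP^{p/q}\|_q^q .\]
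For $q=4$ this is (\ref{four}). For $q=2$ the right side is $\Tr(Z^*Q^pZP^p)$. Since $P$ is diagonal in $u$ and $Q$ is diagonal in $\lambda$, this trace is the sum in (\ref{two}).
\end{proof}

\begin{lemma}\label{flat}
Let $Y_u\subset X^1$ be sets of cardinality at most $y$. Then $\bigoplus_u\one_{Y_u}A_u$ is a sum of $O(n)$ operators $ZA'$ of the following form. Each $A'_u$ is obtained from $A_u$ by restricting rows, $Z(\lambda,u)\in\{0,1\}$, and
\begin{equation}\label{diagbound}
(A'_uA_u'^*)^p(\lambda,\lambda)\lessapprox\Gamma(n_1)\,y\qquad\text{whenever }Z(\lambda,u)=1 .
\end{equation}
Consequently
\begin{equation}\label{submult}
\Big\|B\bigoplus_u\one_{Y_u}A_u\Big\|_{2p}^{2p}\lessapprox\Gamma(n_1)\,y\sum_{\lambda\in X^1}\|B_\lambda\|_{2p}^{2p}.
\end{equation}
\end{lemma}
\begin{proof}
For $S\subset Y_u$ we have $\|\one_SA_u\|_{2p}^{2p}\le CG(n_1)|S|^2$. So at least half of the diagonal entries of $(\one_SP_u\one_S)^p$ indexed by $S$ are at most $2CG(n_1)|S|$. Start with $S=Y_u$, take $A'_u=\one_SA_u$, and let $Z(\cdot,u)$ be the indicator function of these entries. Remove them from $S$ and repeat. The process stops after $O(n)$ steps. Applying (\ref{two}) to each term gives (\ref{submult}).
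\end{proof}

\subsection{Averaging over a cluster}
Let $j$ be a multiple of $n_0$, and let $R=M^j$. A \emph{$j$-cluster} is a set $\mc F\subset\mc S$ of $\lceil R^\theta\rceil$ elements whose mutual distances lie in $[R^{-3/2},R^{-1}]$.

\begin{proposition}\label{dephase}
There is $c>0$ with the following property. For every $j$-cluster $\mc F$ with $j$ large, every $s$-regular weight $\nu$ of depth $n\ge2j$, and every set $X$ of rows,
\[\frac1{|\mc F|}\sum_{\Psi\in\mc F}\|\one_XT[\nu,\Psi]\|_{2p}^{2p}\lessapprox M^{-cj}\,\Gamma(n)\,|X|^2 .\]
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to $n=2j$.} Split with $n_2=2j$. For balanced $X$, (\ref{submult}) gives
\[\|\one_XT[\nu,\Psi]\|_{2p}^{2p}\lessapprox\Gamma(n-2j)\,|X^1|\sum_{\lambda\in X^1}\|\one_{X^\lambda}T[\nu^\lambda,\Psi]\|_{2p}^{2p}.\]
Neither $\nu^\lambda$ nor $X^\lambda$ depends on $\Psi$. So the general case follows from the case $n=2j$ by averaging.

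\emph{Step 2: freezing the two factors.} Let $n=2j$. Fix $\Psi_0\in\mc F$, split $T[\nu,\Psi_0]$ with $n_1=n_2=j$, and take $X$ balanced. For $\Psi\in\mc F$, put $D_\Psi=\Psi-\Psi_0$. For $x\in I_u$,
\[\eta D_\Psi(x)=R\lambda D_\Psi(x_u)+R\lambda\big(D_\Psi(x)-D_\Psi(x_u)\big)+\eta'D_\Psi(x).\]
Since $\|D_\Psi\|_{C^1}\le R^{-1}$ and $|I_u|\le C/R$, the last two terms are covered by (\ref{mult}). Thus
\[\one_XT[\nu,\Psi]\sim BU_\Psi A,\qquad U_\Psi(\lambda,u)=e^{iR\lambda D_\Psi(x_u)},\]
where $A$ and $B$ do not depend on $\Psi$. By Lemma \ref{flat} with $Y_u=X^1$, we may replace $A$ by one term $ZA'$. In the rest of the proof, $P=A'A'^*$, $\tilde P=ZP^{p/2}Z$ and $a=\Gamma(j)|X^1|$.

\emph{Step 3: the sum over quadruples.} By (\ref{four}), $\|BU_\Psi ZA'\|_{2p}^{2p}$ is at most
\[\sum_{\lambda,\lambda',u,u'}Q_\lambda^{p/2}(u',u)\,\tilde P_u(\lambda,\lambda')\,Q_{\lambda'}^{p/2}(u,u')\,\tilde P_{u'}(\lambda',\lambda)\,e^{i(\lambda-\lambda')h_\Psi(u,u')},\]
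where $h_\Psi(u,u')=R(D_\Psi(x_u)-D_\Psi(x_{u'}))\in[-1,1]$. Average over $\Psi$. Apply $|xy|\le\frac12(|x|^2+|y|^2)$ to the product of the first two factors and the product of the next two. These are exchanged by the symmetry $(\lambda,u)\leftrightarrow(\lambda',u')$. So the average is at most
\begin{equation}\label{quad}
\sum_{\lambda\in X^1}\sum_u\sum_{\lambda',u'}\alpha_{\lambda,u}(\lambda')\,\sigma_{\lambda,u}(u')\,\Big|\frac1{|\mc F|}\sum_{\Psi\in\mc F}e^{i(\lambda'-\lambda)h_\Psi(u,u')}\Big|,
\end{equation}
where
\[\alpha_{\lambda,u}(\lambda')=|\tilde P_u(\lambda',\lambda)|^2,\qquad\sigma_{\lambda,u}(u')=|Q_\lambda^{p/2}(u',u)|^2 .\]
By (\ref{diagbound}) and (\ref{defb}), $\|\alpha_{\lambda,u}\|\lessapprox a$ and $\sum_u\|\sigma_{\lambda,u}\|\lessapprox b$. Since $|X^1|ab=\Gamma(2j)|X|^2$, we need to gain a power of $R$ over the trivial bound for (\ref{quad}).

\emph{Step 4: pairs for which the phases are not separated.} Let $\mc U'(u)$ be the set of $u'$ such that $|h_\Psi(u,u')-h_{\tilde\Psi}(u,u')|\le R^{-1}$ for two distinct elements $\Psi,\tilde\Psi$ of $\mc F$. Apply Lemma \ref{geom}(c) with $\delta=R^{-1/2}$. The cylinders $I_{u'}$ with $u'\in\mc U'(u)$ then lie in $CR^{2\theta}$ intervals of length $CR^{-\kappa/2}$. By Lemma \ref{columns}(a), (\ref{colmass}) and (\ref{holder}),
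\[\sum_u\sigma_{\lambda,u}(\mc U'(u))\lessapprox R^{2\theta-2\beta-\kappa\Delta}\,R^{2\beta+3/p}\,b\le R^{-\kappa\Delta/4}\,b .\]
This gives the required gain for these pairs.

\emph{Step 5: the other pairs.} If $u'\notin\mc U'(u)$, Lemma \ref{spectrum} applies to the set $H=\{h_\Psi(u,u'):\Psi\in\mc F\}$. It remains to bound $\alpha_{\lambda,u}(S)$ for an $f$-thin set $S$. We may assume $Z(\lambda,u)=1$, since otherwise $\alpha_{\lambda,u}=0$. Jensen's inequality gives $P_u^{p-1}(\lambda,\lambda)\le P_u^p(\lambda,\lambda)^{1-1/p}$. Also $a^{-1/p}\le R^{2\beta+2/p}$. Arguing as for (\ref{colmass}) and using Lemma \ref{rows}, we obtain
\[\alpha_{\lambda,u}(S)\le\|\one_SA'_u\|^2P_u^{p-1}(\lambda,\lambda)\lessapprox R^{-2\beta-f\Delta}a^{1-1/p}\le R^{-f\Delta/2}a .\]
Hence (\ref{quad}) is $\lessapprox R^{-c}|X^1|ab$ for some $c>0$.
\end{proof}

\subsection{End of proof}
Let $n$ be large. Split with $n_2=\lfloor n/2\rfloor$, and let $X$ be balanced. Define a measure on $\mc U$ by
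\[\omega(u)=\frac1{|X^1|}\sum_{\lambda\in X^1}Q_\lambda^p(u,u).\]
Its mass is $\lessapprox b$. We claim that, for some $c>0$,
\begin{equation}\label{claim}
\sum_u\omega(u)\Tr P_u^p\lessapprox M^{-2cn}\,b\,\Gamma(n_1)|X^1|^2 .
\end{equation}

Fix $K$ such that $2(3/4)^K\le\theta$. For $0\le i\le K$, put
\[j_i=3^{K-i}4^in_0\lfloor n/(4^{K+1}n_0)\rfloor .\]
These numbers are multiples of $n_0$ and are comparable to $n$. They satisfy $j_{i+1}=\frac43j_i$, $2j_i\le n_1$ and $j_K=n/4+O(1)$.

Push $\omega$ forward to $\mc S$ by $u\mapsto\Psi_u$. If its support contains a $j_i$-cluster, subtract the largest possible multiple of the uniform measure on this cluster. The support shrinks, and we repeat. We end with a sum of uniform measures on clusters, plus a remainder whose support $\Sigma$ contains no $j_i$-cluster for any $i$. Since $\Tr P_u^p\le C\|\one_{X^1}T[\nu^1,\Psi_u]\|_{2p}^{2p}$, Proposition \ref{dephase} proves (\ref{claim}) for the clusters.

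Consider now the remainder. A subset of $\Sigma$ of diameter at most $M^{-j_i}$ has no $M^{-3j_i/2}$-separated subset with more than $M^{\theta j_i}$ elements. It is therefore covered by $M^{\theta j_i}$ sets of diameter at most $M^{-j_{i+1}}$. Starting from Lemma \ref{geom}(a), we cover $\Sigma$ by at most
\[CM^{2j_0+3\theta j_K}\le CM^{\kappa\Delta j_K}\]
sets of diameter at most $M^{-j_K}$. Let $\mc U'=\{u:\Psi_u\in\Sigma\}$. Lemma \ref{columns}(b), with $j=\lfloor\kappa j_K\rfloor$, gives
\[\|B_\lambda\one_{\mc U'}\|^2\lessapprox M^{-2\beta n_2-\kappa\Delta n/4}.\]
Summing (\ref{colmass}) over $u$ and using (\ref{holder}), we get $\omega(\mc U')\lessapprox M^{-\kappa\Delta n/8}b$. Since $\Tr P_u^p\lessapprox\Gamma(n_1)|X^1|^2$ for every $u$, this completes the proof of (\ref{claim}).

Finally, put
\[Y_u=\{\lambda\in X^1:\ Q_\lambda^p(u,u)>M^{cn}\omega(u)\},\]
so that $|Y_u|\le M^{-cn}|X^1|$. Let $Z(\lambda,u)=\one_{Y_u}(\lambda)$. By (\ref{submult}) and (\ref{defb}),
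\[\|BZA\|_{2p}^{2p}\lessapprox M^{-cn}\,\Gamma(n_1)|X^1|^2\,b .\]
By (\ref{two}) and (\ref{claim}),
\[\|B(1-Z)A\|_{2p}^{2p}\le M^{cn}\sum_u\omega(u)\Tr P_u^p\lessapprox M^{-cn}\,\Gamma(n_1)|X^1|^2\,b .\]
Now $\Gamma(n_1)|X^1|^2b=\Gamma(n)|X|^2$. We have shown that $G(n)\lessapprox M^{-cn}\Gamma(n)$, in contradiction with (\ref{gamma}). Hence $\beta\ge s/2$, and Theorem \ref{sieve} is proved.\qed

\section{Proof of Theorem \ref{upper}}

Subtracting $\log\rho$ from $V$, we may assume that $\rho=1$. Write $s_\pm=s_\pm(0)$, so that $s_++s_-<0$. By complex conjugation it suffices to treat $\xi>0$. Let $\mu$ be the conformal measure of $V-s_+J$. Then
\begin{equation}\label{weights}
e^{V_w}\asymp\mu(I_w)|I_w|^{-s_+}.
\end{equation}
Applying the definition of $s_-$ to the periodic orbit coded by $w$ gives $e^{V_w}\le C|I_w|^{-s_-}$. Hence (\ref{frostman}) holds with $s=s_+-s_-$, which lies in $(0,1]$ by Lemma \ref{pressure}.

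Let $\mc W(R)$ be the set of words, minimal for the prefix order, such that $|I_w|\le1/R$. Put $\zeta_w=(\tau_0)_w'$. These functions are uniformly bounded and satisfy the same relation (\ref{cocycle}) as the $\Theta_w$.

\subsection{The distribution of the slopes}
\begin{lemma}\label{slopes}
For every $\varepsilon\in(0,s)$ there are $M$ and $C$ such that the following holds. For $R=M^n$, $x\in[0,1]$, $\Psi\in\mc S$ and complex numbers $c_v$,
\[\int\Big|\sum_{v\in\mc W(R)}\mu(I_v)c_ve^{iR\zeta_v(x)\Psi}\Big|^2d\mu\le CR^{-s+3\varepsilon}\sum_v\mu(I_v)|c_v|^2 .\]
\end{lemma}
\begin{proof}
By (\ref{mult}) we may replace $R\zeta_v(x)$ by its integer part. These integers lie in a bounded number of intervals $[aR,(a+1)R)$, which can be treated separately. A translation of the frequencies is harmless, so we write the proof for $a=0$. By duality and Theorem \ref{sieve}, it suffices to bound the measure $\sum_v\mu(I_v)\delta_{\lfloor R\zeta_v(x)\rfloor}$ by $CR^\varepsilon$ times an $(s-\varepsilon)$-regular weight. The constants in the construction below do not depend on $M$.

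Let $\mc Z_i$ be the set of all words with $c_*M^{-i}\le|I_z|\le M^{-i}$. Then $\mc W(R)\subset\mc Z_n$. Every word of $\mc Z_{i+1}$ has the form $wz$, with $z\in\mc Z_i$ and $|I_w|\asymp1/M$. Let $I$ be an $M$-adic interval of length $M^{n-i}$. We say that $z\in\mc Z_i$ is \emph{near} $I$ if $\operatorname{dist}(R\zeta_z(x),I)\le K|I|$. Let $\bar\nu(I)$ be the sum of $\mu(I_z)$ over the words near $I$.

We have $R|\zeta_{wz}-\zeta_z|\le C|I|$. So we can fix the constant $K$ in such a way that $z$ is near $I$ whenever $wz$ is near a child $I'$ of $I$. Each word is near $O(1)$ children, and the sum of $\mu(I_w)$ over $|I_w|\asymp1/M$ is $O(1)$. Hence
\[\sum_{I'}\bar\nu(I')\le C_1\bar\nu(I).\]
Next fix $z$ and $I'$. If $wz$ is near $I'$, then $\zeta_w(\phi_zx)$ lies within $C\phi_w'(\phi_zx)$ of a number which depends only on $z$ and $I'$. By partial captivity, the number of such $w$ is at most $\sum_{j\le C\log M}\mc N_C(j)$, which is at most $M^\varepsilon$ for large $M$. With (\ref{frostman}), this gives
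\[\bar\nu(I')\le C_1M^{\varepsilon-s}\bar\nu(I).\]
Thus $\nu(I)=C_1^{-i}\bar\nu(I)/\bar\nu([0,R))$ is $(s-\varepsilon)$-regular. Finally, $\bar\nu([0,R))\le C$, and $C_1^n\le R^\varepsilon$ for large $M$.
\end{proof}

\subsection{A contraction}
Fix $\varepsilon\in(0,s)$ with $s_++s_-+3\varepsilon<0$, and let $M$ be given by Lemma \ref{slopes}. On $C^1([0,1])$, put $\mc M_wf=e^{V_w+i\xi\tau_w}f\circ\phi_w$. Then $\mc M_z\mc M_w=\mc M_{wz}$. For $R=M^n$ and $\omega\in\mathbb C$, let
\[\mc B_\omega=\sum_{v\in\mc W(R)}\omega^{|v|}\mc M_v .\]
We use the norm
\[\|f\|_*^2=\sum_{w\in\mc W(\xi)}\mu(I_w)[f]_{I_w}^2,\qquad[f]_I=\sup_I\big(|f|+|f'|/\xi\big).\]

\begin{lemma}\label{contraction}
One can choose $R$ so that $\|\mc B_\omega\|_*\le\frac12$ whenever $|\omega|=1$, $\xi$ is large, and $\tau$ is close to $\tau_0$ in $C^1$.
\end{lemma}
\begin{proof}
In this proof, $o(1)$ denotes a quantity which tends to $0$ as $\xi\to\infty$ and $\tau\to\tau_0$, with $R$ fixed. Let $u\in\mc W(\xi/R)$, and let $\mathbf w$ be a left-infinite word ending with $u$. Put $\Psi=(\xi|I_u|/R)\psi_{\mathbf w}\in\mc S$. Uniformly in $v\in\mc W(R)$ and $y\in[0,1]$,
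\[\xi\tau_v(\phi_uy)=\xi\tau_v(x_u)+R\zeta_v(x_u)\Psi(y)+o(1).\]
Define
\[F_v(y)=\frac{\omega^{|v|}e^{V_v(x_u)+i\xi\tau_v(x_u)}}{\mu(I_v)R^{s_+}}\,f(\phi_{vu}y).\]
By (\ref{weights}) and $|I_{vu}|\le C/\xi$, we have $\|F_v\|_{C^1}\le C[f]_{I_{vu}}$. Moreover,
\begin{align*}
\mc B_\omega f(\phi_uy)&=R^{s_+}\sum_v\mu(I_v)F_v(y)e^{iR\zeta_v(x_u)\Psi(y)}+e_0(y),\\
\xi^{-1}(\mc B_\omega f)'(\phi_uy)&=R^{s_+}\sum_v\mu(I_v)\,i\zeta_v(x_u)F_v(y)e^{iR\zeta_v(x_u)\Psi(y)}+e_1(y).
\end{align*}
The errors satisfy
\[|e_0|+|e_1|\le\big(CR^{s_+-1}+o(1)\big)\sum_v\mu(I_v)[f]_{I_{vu}},\]
where the term $CR^{s_+-1}$ comes from differentiating $f\circ\phi_v$.

The words $z$ such that $uz\in\mc W(\xi)$ define a partition of $[0,1]$ into cylinders of length $O(1/R)$. Choose any points $y_z\in I_z$. By (\ref{mult}), Lemma \ref{slopes} remains true if the integral is replaced by the sum of the values at the $y_z$, with weights $\mu(I_z)$. To deal with the dependence of $F_v$ on $y$, write
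\[F_v(y)=F_v(0)+\int_0^1\one_{t\le y}F_v'(t)\,dt\]
and use Minkowski's inequality. Since $2s_+-2\le2s_+-s=s_++s_-$, we obtain
\[\sum_z\mu(I_z)[\mc B_\omega f]_{I_{uz}}^2\le\big(CR^{s_++s_-+3\varepsilon}+o(1)\big)\sum_v\mu(I_v)[f]_{I_{vu}}^2 .\]
Multiply by $\mu(I_u)$ and sum over $u$. The cylinders $I_{vu}$ partition $[0,1]$ and have length $\asymp1/\xi$. So each of them differs by $O(1)$ letters from the cylinders of $\mc W(\xi)$ that it overlaps. It follows that
\[\|\mc B_\omega f\|_*^2\le\big(CR^{s_++s_-+3\varepsilon}+o(1)\big)\|f\|_*^2,\]
with $C$ independent of $R$. It remains to take $R$ large.
\end{proof}

\subsection{End of proof}
Every word is uniquely a concatenation of elements of $\mc W(R)$, followed by a proper prefix of such an element. Let $\mc R_\omega$ be the sum of $\omega^{|v|}\mc M_v$ over these prefixes, including the empty one. As power series in $\omega$,
\[\sum_n\omega^n\mc M_{\xi,\tau}^n=\mc R_\omega\sum_k\mc B_\omega^k .\]
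By Lemma \ref{contraction}, the right side is a series of polynomials which converges uniformly on $|\omega|=1$. Cauchy's formula gives $\|\mc M_{\xi,\tau}^n\|_*\le2\max_{|\omega|=1}\|\mc R_\omega\|_*$. We have $\|\mc R_\omega\|_{C^1}\le C\xi$. Also $\mu(I_w)\ge\xi^{-C}$ on $\mc W(\xi)$, so the norms $\|\cdot\|_*$ and $\|\cdot\|_{C^1}$ agree up to a power of $\xi$. This proves Theorem \ref{upper}.\qed

\section{Proof of Theorem \ref{lower}}

By Lemma \ref{pressure}, $e^{\Pr(V-J)}<\rho_k$. Fix $\rho$ strictly between these two numbers.

\begin{proposition}\label{dense}
For every $\tau\in C^k(\T)$ there are functions $\tau^\xi$, converging to $\tau$ in $C^k$ as $\xi\to\infty$, such that $r(\xi,\tau^\xi)>\rho$ for all large $\xi$.
\end{proposition}

Let us deduce the theorem. For each $N$, consider the set of $\tau$ such that $r(\xi,\tau)>\rho$ for some $\xi\ge N$. It is dense in $C^k$ by the proposition. It is open, because the spectrum outside the disc of radius $\rho$ consists of isolated eigenvalues of finite multiplicity. Intersecting over $N$ and over a sequence $\rho\uparrow\rho_k$ proves the first assertion.

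Partially captive functions are dense in $C^1$ by \cite{NTW}. So for each $\rho'>\rho_1$, Theorem \ref{upper} gives an open dense subset of $C^1$ on which $r_\infty\le\rho'$. This proves the second assertion.

To prove the proposition, we normalize $\rho=1$ as before, so that $s_+/k+s_->0$. Let $\varepsilon>0$ be small in terms of $k$, $E$ and $V$.

\subsection{A set of orbits}
Call \emph{blocks} the words $v01$ with $v\in\mc W(R)$. For a large fixed $R$, the following hold.
\begin{itemize}
\item Every block $w$ satisfies $R^{-1-\varepsilon}\le\phi_w'\le R^{-1+\varepsilon}$.
\item The sum of $\inf e^{V_w}$ over all blocks is at least $R^{s_+-\varepsilon}$, by (\ref{weights}).
\item Some block $a$ satisfies $\inf e^{V_a}\ge R^{s_--\varepsilon}$. To find it, follow a typical orbit of an ergodic measure which realizes $s_-$.
\end{itemize}
Let $h$ exceed the length of every block. Call \emph{markers} the words $m_i=10^{h+i}1$, for $1\le i\le k+2$. In a concatenation of blocks and markers, a marker occurs as a subword only where it has been placed. Put
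\[j=\Big\lfloor\frac{1-2\varepsilon}{k}\log_R\xi\Big\rfloor,\qquad j'=\Big\lceil\frac{1+3\varepsilon}{k+1}\log_R\xi\Big\rceil\le j,\]
and let
\[q=m_1a^{j'}m_2a^{j'}\cdots a^{j'}m_{k+2}.\]
Then $|I_q|\le\xi^{-1-\varepsilon}$.

Distinct sequences of $j$ blocks give distinct words, and the lengths of these words take $O(j)$ values. Let $\mc U$ consist of those words whose length is the one carrying the largest total weight. Let $n$ be the common length of the words $qu$, $u\in\mc U$. For large $\xi$ we have $|I_{qu}|\ge\xi^{-3}$, so $n\le C\log\xi$ with $C$ independent of $\varepsilon$ and $R$. Therefore, for small $\varepsilon$,
\begin{equation}\label{big}
(1-\varepsilon)^n\sum_{u\in\mc U}\inf e^{V_{qu}}\ge\xi^{s_+/k+s_--C\varepsilon}\longrightarrow\infty .
\end{equation}

Call a word \emph{allowed} if it occurs in some sequence $qu_1qu_2\cdots$ with $u_i\in\mc U$. Let $K$ be the set of points whose itinerary is a tail of such a sequence. In these sequences, the runs of the letters $0$ and $l-1$ have length bounded independently of $\xi$. So $K$ stays at a distance from the point $0$ which is bounded below. By distortion, a point of $K\cap I_w$ is at distance at least $c|I_w|$ from the endpoints of $I_w$.

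For $x\in K$, let $w(x)$ be the shortest prefix of its itinerary containing a marker which does not start at the first letter. Then $|I_{w(x)}|\ge cR^{-(1+\varepsilon)j}$. We can thus choose $\delta\asymp R^{-(1+\varepsilon)j}$ such that the $3\delta$-neighbourhood of each $x\in K$ lies in $I_{w(x)}$. Note that
\begin{equation}\label{delta}
\delta^{-k}\le C\xi^{1-\varepsilon},\qquad|I_q|=o(\delta).
\end{equation}

Take a smooth function $b:\T\to[0,1-\varepsilon]$, equal to $1-\varepsilon$ within distance $\delta$ of $K$ and vanishing beyond distance $2\delta$. For $u\in\mc U$, take a smooth function $\chi_u:\T\to[0,1]$, equal to $1$ within distance $\delta$ of $K\cap I_{m_{k+2}um_1}$ and vanishing beyond distance $2\delta$. We choose all these functions with $C^k$ norms $O(\delta^{-k})$. The $\chi_u$ are supported in the interiors of the cylinders $I_{m_{k+2}um_1}$, which are disjoint.

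\subsection{Aligning the phases}
For a weight $G$, write $\mc M[G]f(x)=\sum_{E(y)=x}G(y)f(y)$. Put
\[G=\exp\Big(V+i\xi\tau+i\sum_u\theta_u\chi_u\Big),\]
where the numbers $\theta_u\in[0,2\pi)$ will be chosen below.

\begin{lemma}\label{aligned}
For large $\xi$, one can choose the $\theta_u$ so that the spectral radius of $\mc M[bG]$ on $C^1(\T)$ exceeds $1$.
\end{lemma}
\begin{proof}
Let $x$ be interior to $I_q$. Suppose that $|w|=n$ and that $b(E^i\phi_wx)\ne0$ for $0\le i<n$. Then each suffix of $wm_1$ starting within $w$ begins with a word $w(x')$, for some $x'\in K$. Apply this at the first letter, and then at each successive marker. We find that $wm_1$ is covered by allowed words, in such a way that consecutive ones overlap in a whole marker. So $wm_1$ is allowed, which forces $w=qu$ with $u\in\mc U$.

Conversely, let $w=qu$. By (\ref{delta}), the points $E^i\phi_wx$ lie within $\delta$ of the corresponding points of an orbit in $K$. Hence, on $I_q$,
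\[\mc M[bG]^nf=\sum_{u\in\mc U}c_u\cdot f\circ\phi_{qu},\qquad c_u=(1-\varepsilon)^ne^{V_{qu}+i\xi\tau_{qu}+i\theta_u}.\]
The right side involves only the restriction of $f$ to $I_q$.

Fix $x_*\in I_q$, and choose $\theta_u$ so that $c_u(x_*)>0$. By (\ref{big}), $\Lambda=\sum_uc_u(x_*)$ tends to infinity. We have $|c_u'|\le C_0\xi|c_u|$, so $c_u=(1+o(1))c_u(x_*)$ on $I_q$. Suppose that $|f'|\le2C_0\xi|f(x_*)|$ on $I_q$. Then $f=(1+o(1))f(x_*)$ on $I_q$, and $\tilde f=\mc M[bG]^nf$ satisfies
\[\tilde f(x_*)=(1+o(1))\Lambda f(x_*),\qquad|\tilde f'|\le(C_0+o(1))\xi\Lambda|f(x_*)|\quad\text{on }I_q .\]
So $\tilde f$ satisfies the same condition as $f$. Starting from $f=1$, we obtain $\|\mc M[bG]^{nN}1\|_{C^0}\ge(\Lambda/2)^N$ for all $N$.
\end{proof}

\subsection{End of proof}
It remains to replace the cutoff $b$ by a phase. For $|t|\le1$, put
\[b_t=\frac{t+b}{1+tb}.\]
Since $b\le1-\varepsilon$, the family $t\mapsto\mc M[b_tG]$ is holomorphic near the closed unit disc, and $b_0=b$. The spectral radius of a holomorphic family of operators is subharmonic \cite{Ves}. So by Lemma \ref{aligned}, there is $t$ with $|t|=1$ such that $\mc M[b_tG]$ has spectral radius greater than $1$.

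For this $t$ we have $b_t=e^{i\vartheta}$, where $\vartheta=\arg t-2\arg(1+tb)$ is smooth and has $C^k$ norm $O(\delta^{-k})$. Thus $\mc M[b_tG]=\mc M_{\xi,\tau^\xi}$ with
\[\tau^\xi=\tau+\frac1\xi\Big(\vartheta+\sum_u\theta_u\chi_u\Big).\]
By (\ref{delta}), $\|\tau^\xi-\tau\|_{C^k}=O(\xi^{-\varepsilon})$. This proves Proposition \ref{dense}.\qed

\section{Discussion}
Theorems \ref{upper} and \ref{lower} settle the problem in $C^1$. For $k\ge2$, they place the generic value of $r_\infty$ between $\rho_k$ and $\rho_1$, and we do not determine it. In particular, we neither prove nor disprove the conjecture of Faure and Weich for $C^\infty$ functions. Nor do we address it for functions which are typical in the sense of a probability measure, as in \cite{Gos}. Corollary \ref{fails} does show that there is no finite $k$ for which, over every expanding map, the conjectured bound holds on a residual subset of $C^k$.

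The orbits responsible for the excess over $\rho_\dg$ spend one Ehrenfest time along a single word of large weight, and then branch. Improving on $\rho_1$ for smoother roof functions requires cancellation in the individual exponential sums formed by these excursions. Our argument bounds such sums only through an operator norm.

Theorem \ref{upper} also bears on the flat traces of a fixed smooth, partially captive $\tau$. By the relation between traces and resonances recalled in \cite[Appendix C]{Gos}, they are $O_\xi(\rho^n)$ for every $\rho>\rho_1$ and all large $\xi$. Whether they become Gaussian when $\xi$ is drawn at random in a short window, as the numerical experiments of \cite{Gos} suggest, is not decided here.

\appendix
\section{Proof of Lemma \ref{geom}}\label{appA}
Let $\Omega$ be a small complex neighbourhood of $[0,1]$, consisting of the points within a fixed distance of this interval. The branches $\phi_a$ are holomorphic contractions of $\Omega$, and $|\phi_w'|\asymp|I_w|$ on $\Omega$. The functions $\Theta_{\mathbf w}$ are holomorphic and uniformly bounded on $\Omega$, and depend continuously on $\mathbf w$.

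(a) By (\ref{cocycle}), two words ending with $z$ give maps $\psi_{\mathbf w}$ at distance $O(|I_z|)$. Every $\mathbf w$ has a suffix with $|I_z|\asymp\delta$, and there are $O(1/\delta)$ such words $z$. The factor $c$ accounts for another $O(1/\delta)$.

(b) We use the transversality theorem of Gao and Shen \cite[Theorem 1.1]{GS}. Let $E$ be a real analytic expanding circle map, and let $g$ be real analytic and not cohomologous to a constant. The theorem states that the limits of $g_w-g_w(0)$, along the suffixes of two distinct left-infinite words, are distinct analytic functions. For $g=J$, it says that $\Theta_{\mathbf w}\not\equiv\Theta_{\tilde{\mathbf w}}$ when $\mathbf w\ne\tilde{\mathbf w}$.

Let $\mc G$ be the family of differences $\Theta_{\mathbf w}-\Theta_{\tilde{\mathbf w}}$ over pairs of words with different last letters. It is compact and does not contain $0$. So there are $k_0$ and $c>0$ such that $\max_{i\le k_0}|G^{(i)}(x)|\ge c$ for all $G\in\mc G$ and $x\in[0,1]$. On small discs, we approximate $G$ by its Taylor polynomial of degree $k_0$ and use the equivalence of norms on polynomials. For intervals of length bounded below, we use compactness. This gives, for every word $z$,
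\begin{equation}\label{doubling}
\sup_{I_z}|G|\ge c|I_z|^{k_0},\qquad\sup_{\phi_z(\Omega)}|G|\le C\sup_{I_z}|G| .
\end{equation}
If $z$ is the longest common suffix of $\mathbf w$ and $\tilde{\mathbf w}$, then (\ref{cocycle}) gives
\begin{equation}\label{difference}
\Theta_{\mathbf w}-\Theta_{\tilde{\mathbf w}}=\phi_z'\cdot G\circ\phi_z\qquad\text{for some }G\in\mc G .
\end{equation}
The left side is $O(d(c\psi_{\mathbf w},\tilde c\psi_{\tilde{\mathbf w}}))$ on $[0,1]$. So (b) holds for every $\kappa\le1/(k_0+1)$.

(c) Put $d=d(\Psi,\tilde\Psi)$ and $\varphi=\log\Psi'-\log\tilde\Psi'$. Then $\|\varphi\|_{C^1([0,1])}\le Cd$. The derivative $\varphi'$ is either zero or of the form (\ref{difference}). By (\ref{doubling}), $\sup_\Omega|\varphi'|\le Cd$. Hence $\sup_\Omega|\varphi|\le Cd$, and $\sup_\Omega|\Psi-\tilde\Psi|\le Cd$.

The functions $D=(\Psi-\tilde\Psi)/d$ therefore form a normal family on $\Omega$. They vanish at $0$ and have $C^2$ norm $1$, so no limit of them is constant. Thus there are $k_1$ and $c>0$ such that $\max_{1\le i\le k_1}|D^{(i)}|\ge c$ on $[0,1]$, for every $D$ in the family. We can cut $[0,1]$ into boundedly many intervals, on each of which one of these derivatives stays at least $c/2$ in modulus. On such an interval, the set $\{|D-y|\le\delta\}$ has boundedly many components, by Rolle's theorem. Each has length $O(\delta^{1/k_1})$, by the usual sublevel set estimate.\qed

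\section{Proof of Lemma \ref{spectrum}}\label{appB}
A \emph{binary tree with levels $\mc I$} is a family of real numbers $(h_\sigma)$, indexed by $\sigma\in\{0,1\}^{\mc I}$, such that
\[L^i\le|h_\sigma-h_{\sigma'}|\le L^{i+1}\]
whenever $i$ is the largest index at which $\sigma$ and $\sigma'$ differ. Consider a nonempty set of reals whose integer parts form a set of type $\mc J$. It contains a binary tree with levels $\mc I$ for every $\mc I\subset\mc J$. To construct it, keep the two extreme children at the levels of $\mc I$, and one child at the other levels. Also, a binary tree with levels $\mc I$ is a disjoint union of binary trees with any prescribed set of levels $\mc I'\subset\mc I$.

\begin{lemma}\label{bilinear}
Let $L\ge64$. Let $\mc I\subset\{0,\dots,k-2\}$ have $q$ elements, at mutual distances at least $5$. Let $(h)$ and $(\lambda)$ be binary trees with levels $\mc I$ and $k-2-\mc I$ respectively. Then the matrix $(2^{-q}e^{i\lambda h/R})$ has norm at most $e^{-q/(64L^4)}$.
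\end{lemma}
\begin{proof}
We use induction on $q$, the case $q=0$ being trivial. Let $i=\max\mc I$. Obtain $\bar h$ from $h$ by setting to $0$ all coordinates except the one of index $i$. Obtain $\bar\lambda$ from $\lambda$ by setting to $0$ the coordinate of index $k-2-i$. Then
\[\lambda h=\bar\lambda h+(\lambda-\bar\lambda)\bar h+(\lambda-\bar\lambda)(h-\bar h).\]
We have $|\lambda-\bar\lambda|\le L^{k-1-i}$ and $|h-\bar h|\le L^{i-4}$. So by (\ref{mult}), removing the last term costs a factor $e^{L^{-5}}$.

What remains is a product of two block diagonal matrices. The first has one block $(2^{1-q}e^{i\bar\lambda h/R})$ for each value of $\bar h$, and the induction hypothesis applies to these blocks. The second has one $2\times2$ block for each value of $\bar\lambda$. Up to unimodular factors on rows and columns, that block is
\[\frac12\begin{pmatrix}1&1\\1&e^{i\vartheta}\end{pmatrix},\qquad L^{-2}\le|\vartheta|\le1 .\]
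Its norm is $\cos(\vartheta/4)\le e^{-1/(32L^4)}$. Since $L^{-5}\le1/(64L^4)$, the lemma follows.
\end{proof}

We now prove Lemma \ref{spectrum}. The points of $RH$ have distinct integer parts. They lie in three translates of $[0,R)$ by multiples of $R$. So any subset of $RH$ with at least $R^{\theta/2}$ points contains, up to translation, a set having a type $\mc J$ and at least $R^{\theta/2}/(3\cdot2^k)$ points. Such a set has at most $2^kL^{|\mc J|}$ points. Hence $|\mc J|\ge\theta k/4$ if $L^{\theta/4}\ge12$.

Let $q=\lceil\theta k/50\rceil$. For large $k$, the set $\mc J$ contains a subset $\mc I\subset\{0,\dots,k-2\}$ of $2q$ elements at mutual distances at least $5$. Removing trees one after the other, we partition $RH$ into binary trees with such sets of levels, and a remainder of fewer than $R^{\theta/2}$ points. The remainder contributes at most $R^{-\theta/2}\|\alpha\|$.

Consider one of the trees, with levels $\mc I$. Let $S$ be the set of $\lambda$ for which the mean of $e^{i(\lambda-\lambda_0)h/R}$ over the tree exceeds $e^{-q/(64L^4)}$ in modulus. It suffices to show that $S$ is $(\theta/50)$-thin.

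Decompose $S$ into at most $2^k$ nonempty sets having a type. Suppose that one of these types contained $k-2-\mc I'$, with $\mc I'\subset\mc I$ and $|\mc I'|=q$. Then $S$ would contain a binary tree $(\lambda)$ with levels $k-2-\mc I'$. Partition the tree $(h)$ into trees with levels $\mc I'$, and apply Lemma \ref{bilinear} to each of them. With the Cauchy--Schwarz inequality, this shows that the modulus of the above mean, averaged over the tree $(\lambda)$, is at most $e^{-q/(64L^4)}$. That contradicts the definition of $S$. So each type omits at least $q$ levels, as required.\qed

\section{Topological pressure}
We use the following facts about equilibrium states of H\"older potentials \cite{Bow}. They are unique and have positive entropy. Two potentials have the same equilibrium state only if they are cohomologous up to a constant. Finally, $\Pr(-J)=0$, so that $h(m)\le\int J\,dm$, with equality only for the equilibrium state of $-J$.

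\begin{lemma}\label{pressure}
We have $0<s_+(t)-s_-(t)\le1$ for all $t$, and
\[e^{\Pr(V-J)}<\rho_k<e^{\Pr(V)},\qquad\rho_\dg\le\rho_1\le\rho_{\rm sc}.\]
Each of the last two inequalities is an equality if and only if $V+J/2$ is cohomologous to a constant.
\end{lemma}
\begin{proof}
The bound $s_+-s_-\le1$ follows from $h(m)\le\int J\,dm$. If $s_+=s_-$, a measure realizing $s_-$ would be an equilibrium state of zero entropy, which is impossible. At $t=\Pr(V)$ we have $s_+=0>s_-$. At $t=\Pr(V-J)$ we have $s_+=1$ and $s_-\ge0$. This gives the bounds on $\rho_k$.

Let $t=\log\rho_\dg$, and let $m$ be the equilibrium state of $2V$. Then $h(m)+2(\int V\,dm-t)=0$, so $s_+(t)+s_-(t)\ge0$ and $\rho_\dg\le\rho_1$. In case of equality, $m$ is also the equilibrium state of $V-s_+J$. So $V+s_+J=V-s_-J$ is cohomologous to a constant, which equals $t$ by the definition of $s_-$. The equation $\Pr(V-s_+J)=t$ then reads $\Pr(-2s_+J)=0$, whence $s_+=1/2$.

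Let $t=\log\rho_{\rm sc}$. Then $s_-(t)=-1/2$ and $s_+(t)\le1/2$, so $\rho_1\le\rho_{\rm sc}$. In case of equality, $s_+(t)=1/2$ and the equilibrium state of $V-J/2$ satisfies $h(m)=\int J\,dm$. So $V-J/2$ is cohomologous to $-J$ up to a constant.

Conversely, if $V+J/2$ is cohomologous to the constant $t$, then $\rho_\dg=\rho_{\rm sc}=e^t$.
\end{proof}

\end{document}
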